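\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cY}{\mathcal{Y}}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[Exact rates for spectral factorization]{Exact convergence rates for matrix spectral factorization in the singular case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
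We determine how fast Bauer's method computes the spectral factor of a nonnegative $m\times m$ trigonometric polynomial of degree $d$ whose determinant has zeros on the unit circle. For every Jordan structure, we identify the leading term of the error, which has order $1/n$ after $n$ steps. We also find the best possible bound on the relative error of the pivots in terms of $m$, $d$ and $n$ alone. It follows that cyclic reduction solves the equation $X+A^*X^{-1}A=Q$ to relative accuracy $\varepsilon$ in $\lceil\log_2(m^2/\varepsilon)\rceil$ steps, however ill conditioned the equation is, and that its convergence ratio in the critical case is exactly $1/2$. We obtain a similar sharp bound for the Kalman filter.
\end{abstract}

\maketitle

\section{Introduction}\label{Intro}

Let $W(z)=\sum_{j=-d}^{d}W_jz^j$, $d\geq 1$, be a trigonometric polynomial with $m\times m$ complex coefficients. Assume that $W$ is positive semidefinite on the unit circle $\T$ and that $\det W$ is not identically zero. By the matrix Fej\'er--Riesz theorem (see \cite{Ros,YK}), there is an $m\times m$ polynomial $F(z)=\sum_{j=0}^dF_jz^j$, invertible at every point of the open unit disc $\D$, such that
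\[
W(z)=F(z)^*F(z),\qquad z\in\T .
\]
This \emph{spectral factor} is unique up to a constant unitary matrix on the left, and it is described by the pair
\[
X=F_0^*F_0,\qquad G(z)=F_0^{-1}F(z).
\]
We say that $W$ is \emph{singular} if $\det W$ has a zero on $\T$. The simplest example is $W(z)=2-z-z^{-1}$, for which $F(z)=1-z$.

We will study the classical algorithm of Bauer \cite{Bau} for computing $X$ and $G$. The block Toeplitz matrix $T_n=(W_{i-j})_{i,j=0}^n$ is positive definite, so it has a unique factorization
\begin{equation}\label{chol}
T_n=U^*\diag(X_n,X_{n-1},\dots,X_0)\,U,
\end{equation}
where $U=(U_{i,j})$ is block lower triangular with identity blocks on the diagonal. This is the block Cholesky factorization, with the blocks eliminated from last to first. The trailing principal submatrices of $T_n$ are $T_{n-1},\dots,T_0$, so the pivots $X_k$ do not depend on $n$. The \emph{$n$-th Bauer approximants} are the pivot $X_n$ and the polynomial $G_n(z)=\sum_{j=0}^nU_{j,0}z^j$. Youla and Kazanjian \cite{YK} proved that they converge to $X$ and $G$. The convergence is geometric when $W$ is not singular.

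Singular polynomials cannot be avoided in applications. They are the spectral densities of overdifferenced moving averages, and they occur in the design of wavelets and multiwavelets, where zeros of high order on $\T$ are imposed on purpose \cite{KCK}. They also form the so-called critical case of the equation
\begin{equation}\label{NME}
X+A^*X^{-1}A=Q .
\end{equation}
Indeed, \eqref{NME} has a positive definite solution exactly when $W(z)=Q+Az+A^*z^{-1}$ satisfies our assumptions, and then $F_0^*F_0$ is its largest solution \cite{ERR}. Bauer's method becomes the iteration $X_0=Q$, $X_{n+1}=Q-A^*X_n^{-1}A$, and the \emph{cyclic reduction} algorithm of Meini \cite{Mei} reaches $X_{2^k-1}$ in $k$ steps.

For $m=1$, the asymptotic behavior of $X_n$ in the singular case goes back to Grenander and Rosenblatt \cite{GR}. For matrices, less is known. Guo \cite{Guo} proved that cyclic reduction converges at least linearly with rate $1/2$ when the unimodular eigenvalues of $X^{-1}A$ are semisimple, and Chiang, Chu, Guo, Huang, Lin and Xu \cite{CCGHLX} removed that assumption. Further results on doubling algorithms in the critical case are in \cite{KLS,LLXLL}. These are upper estimates, and their constants depend on a reduction to canonical form. Kolev, Cooklev and Keinert \cite{KCK} studied the rates numerically, on examples with Jordan chains of length up to five. To our knowledge, neither the leading term of the error nor its size in the worst case has been determined. We find both.

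We will use the following notation.
\begin{itemize}
\item[(N1)] $\cP_n$ is the space of $\C^m$-valued polynomials of degree at most $n$. We write $\hat p(k)$ for the coefficient of $z^k$ in $p$, and $\|p\|^2=\sum_k|\hat p(k)|^2$. Integrals over $\T$ use normalized arc length.
\item[(N2)] $Z$ is the set of zeros of $\det F$ on $\T$.
\item[(N3)] For $\zeta\in Z$, $\cQ_\zeta$ is the space of $\C^m$-valued polynomials $q$ such that the sequence $y_k=\bar\zeta^{\,k}q(k)$ satisfies, for all $k\in\Z$,
\begin{equation}\label{rec}
F_0^*y_k+F_1^*y_{k+1}+\dots+F_d^*y_{k+d}=0 .
\end{equation}
\item[(N4)] $\cL_{\zeta,j}=\{\hat q(j):q\in\cQ_\zeta\cap\cP_j\}$ for $j\ge0$, and $\Pi_{\zeta,j}$ is the orthogonal projection of $\C^m$ onto $\cL_{\zeta,j}$.
\end{itemize}
The space $\cQ_\zeta$ is finite dimensional and closed under taking differences. Hence the spaces $\cL_{\zeta,j}$ decrease from $\cL_{\zeta,0}=\ker F(\zeta)^*$ to $\{0\}$, and we may define
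\[
M_\zeta=\sum_{j\geq0}(2j+1)\,\Pi_{\zeta,j},\qquad M=\sum_{\zeta\in Z}M_\zeta .
\]

\begin{theorem}\label{main}
As $n\to\infty$,
\begin{equation}\label{mainX}
X_n=X+\frac1n\,F_0^*MF_0+O(n^{-2})
\end{equation}
and, uniformly on $\overline{\D}$,
\begin{equation}\label{mainG}
G_n(z)=G(z)+\frac1n\,F_0^{-1}\sum_{\zeta\in Z}\frac{z}{\zeta-z}\,M_\zeta F(z)+O(n^{-2}).
\end{equation}
If $W$ is singular, neither term of order $1/n$ vanishes identically. On the other hand, $G_n^*X_nG_n=W+O(n^{-2})$ uniformly on $\T$.
\end{theorem}

\begin{rem}
Since $M_\zeta F(\zeta)=0$, every term of the sum in \eqref{mainG} is a polynomial of degree at most $d$.
\end{rem}

\begin{rem}
In the language of \cite{GLR}, $\dim\cL_{\zeta,j}$ is the number of partial multiplicities of $F$ at $\zeta$ that exceed $j$. So the nonzero eigenvalues of $M_\zeta$ are the squares of the partial multiplicities. Long Jordan chains enlarge the constant but do not change the order of convergence. For $m=1$, \eqref{mainX} is the formula of \cite{GR}.
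\end{rem}

The error terms in Theorem \ref{main} depend on $W$, and they are not uniform when zeros approach one another or approach the circle. This leads to a second question: \emph{is there a number of steps that guarantees a given accuracy for all $W$ of a given size and degree?} To answer it, for integers $N\geq D\geq1$ put
\[
\rho(N,D)=\prod_{j=1}^{D}\frac{N+j}{N+1-j}.
\]
Inequalities between Hermitian matrices refer to the semidefinite order.

\begin{theorem}\label{uniform}
If $n+d\geq md$, then for every $W$,
\begin{equation}\label{sharp}
X\leq X_n\leq\rho(n+d,md)\,X ,
\end{equation}
and the constant is best possible for each such $m$, $d$ and $n$. Moreover, for all $n\geq0$,
\begin{equation}\label{simple}
0\leq X_n-X\leq\frac{m^2d^2}{n+d+1}\,X_n ,
\end{equation}
and for all $n\geq d$ and $v\in\C^m$,
\begin{equation}\label{factor}
\|(F_0G_n-F)v\|\leq\frac{m^2d^3}{n+1}\,\|Fv\| .
\end{equation}
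\end{theorem}

Taking $d=1$ in the two theorems, we obtain the following.

\begin{corollary}\label{CR}
Suppose that the $m\times m$ equation \eqref{NME} has a positive definite solution. Let $X$ be its largest solution and $\widetilde X_k$ the $k$-th iterate of cyclic reduction. Then
\[
0\leq\widetilde X_k-X\leq\frac{m^2}{2^k+1}\,\widetilde X_k,
\qquad
\widetilde X_k=X+2^{-k}F_0^*MF_0+O(4^{-k}).
\]
In particular, $2\widetilde X_{k+1}-\widetilde X_k=X+O(4^{-k})$, and in the critical case
\[
\|\widetilde X_{k+1}-X\|\,/\,\|\widetilde X_k-X\|\to1/2 .
\]
\end{corollary}

Theorem \ref{uniform} rests on a sharp estimate for the least norm of a monic polynomial of degree $N$ with $D$ prescribed zeros in $\overline{\D}$. For zeros on $\T$, bounds of the form $\exp(O(D^2/N))$ are known, even in the supremum norm, from a construction of Hal\'asz (see Totik and Varj\'u \cite{TV}). Erd\'elyi \cite{Erd} proved related bounds for exponential sums. We need the exact constant, and we need zeros inside the disc. For this reason we prove the estimate for zeros of arbitrary real multiplicity.

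In Section \ref{Sec2}, we express $X_n$ and $G_n$ through a Gram matrix whose size does not depend on $n$. In Section \ref{Sec3}, we state two lemmas and deduce Theorems \ref{main} and \ref{uniform} from them. The lemmas are proved in Section \ref{Sec4}. Section \ref{Sec5} contains the proof of Corollary \ref{CR} and the application to the Kalman filter. Section \ref{Sec6} discusses what remains open.

\section{Computation of the approximants}\label{Sec2}

From now on, $N=n+d$. For $v\in\C^m$, regarded as a constant polynomial, let $R_n(z)v$ be $v$ minus its orthogonal projection onto the subspace $F\cP_n$ of $\cP_N$. This defines an $m\times m$ polynomial $R_n$, which we call the \emph{residual}. Let $\cY_n$ be the space of sequences $(y_0,\dots,y_N)$ in $\C^m$ that satisfy \eqref{rec} for $0\leq k\leq n$. Since $F_0$ is invertible, the last $d$ terms of such a sequence are arbitrary and determine the others. Thus $\dim\cY_n=md$.

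\begin{prop}\label{formula}
Choose a basis of $\cY_n$. Let $Y_k$ be the $m\times md$ matrix whose columns are the $k$-th terms of the basis sequences, and let $E=\sum_{k=0}^NY_k^*Y_k$. Then
\begin{align}
\hat R_n(k)&=Y_kE^{-1}Y_0^*,&&0\leq k\leq N,\label{gram}\\
F_0X_n^{-1}F_0^*&=I-R_n(0),\label{pivot}\\
F_0\hat G_n(j)&=F_j-\sum_{k=0}^{d-j}\hat R_{n-j}(k)^*F_{j+k},&&0\leq j\leq\min(n,d).\label{coef}
\end{align}
Moreover, $G_n$ has degree at most $d$.
\end{prop}

For $m=1$, the description \eqref{gram} of the residual is that of B\'en\'eteau, Manolaki and Seco \cite[Theorem 1.1 and Section 7]{BMS}. They also show how a Hilbert matrix arises from $E$ at a multiple zero, and we use this in Section \ref{Sec4}. Related formulas in terms of Gramians are familiar for Riccati recursions \cite{KSH}.

\begin{proof}
The inner product of $z^kFv$ with $\sum_ly_lz^l$ is $\sum_jy_{k+j}^*F_jv$. Hence $\cY_n$, viewed as a space of coefficient sequences, is the orthogonal complement of $F\cP_n$ in $\cP_N$. So $R_nv$ is the projection of $v$ onto $\cY_n$, and \eqref{gram} is the usual formula for that projection.

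Next, let $\Psi=(F,zF,\dots,z^nF)$, so that $\int_\T\Psi^*\Psi=T_n$, and write $\Psi U^{-1}=(B_0,\dots,B_n)$. By \eqref{chol},
\[
\int_\T B_i^*B_j=\delta_{i,j}X_{n-j}.
\]
Denote $B_0$ by $B^{(n)}$. As $U^{-1}$ is lower triangular with identity diagonal, $B^{(n)}(0)=F_0$. The trailing submatrices of $U$ are the triangular factors of the matrices $T_{n-j}$, and so $B_j=z^jB^{(n-j)}$. In particular, constants are orthogonal to the columns of $B_j$ for $j\geq1$. Therefore
\begin{equation}\label{BR}
I-R_n=B^{(n)}X_n^{-1}F_0^* .
\end{equation}
At $z=0$ this is \eqref{pivot}. Finally, $F=\sum_jB_jU_{j,0}$, and so
\[
F_0U_{j,0}=F_0X_{n-j}^{-1}\int_\T B_j^*F=\int_\T z^{-j}(I-R_{n-j})^*F ,
\]
by \eqref{BR}. This equals the right side of \eqref{coef} for $j\leq d$, and it vanishes for $j>d$.
\end{proof}

It will be useful to parametrize $\cY_n$. Extend a sequence in $\cY_n$ to negative indices by \eqref{rec}, and put $\xi_k=(y_k,\dots,y_{k+d-1})\in\C^{md}$. Then \eqref{rec} reads $\xi_k=C\xi_{k+1}$, where $C$ is a block companion matrix that depends only on $F$. Let $S:\C^{md}\to\C^m$ select the last block. With $x=\xi_{n+1}$, the elements of $\cY_n$ are the sequences
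\begin{equation}\label{param}
y_k=SC^{N-k}x,\qquad x\in\C^{md}.
\end{equation}
If $\lambda\neq0$ is an eigenvalue of $C$, then \eqref{rec} has a nonzero solution $y_k=\lambda^{-k}u$, and so $\det F(1/\bar\lambda)=0$. Thus \emph{the eigenvalues of $C$ lie in $\overline{\D}$, and those on $\T$ belong to $Z$.}

\begin{ex}\label{example}
Let $m=2$, $d=1$ and
\[
F(z)=\begin{pmatrix}1-z&0\\ z&1-z\end{pmatrix}.
\]
The sequences $e_1$ and $(k-N/2)e_1+e_2$ form an orthogonal basis of $\cY_n$. Their squared norms are $N+1$ and $(N+1)(N^2+2N+12)/12$. By Proposition \ref{formula},
\[
I-X_n^{-1}=\frac1{N+1}\begin{pmatrix}1&0\\0&0\end{pmatrix}
+\frac{3}{(N+1)(N^2+2N+12)}\begin{pmatrix}N^2&-2N\\-2N&4\end{pmatrix}.
\]
Hence $n(X_n-I)\to4e_1e_1^*$. This agrees with Theorem \ref{main}, since $\cL_{1,0}=\cL_{1,1}=\C e_1$ and $\cL_{1,2}=\{0\}$.
\end{ex}

\section{Asymptotic and uniform rates of convergence}\label{Sec3}

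The two theorems depend on the following two lemmas, whose proofs we postpone to Section \ref{Sec4}. The first describes the initial coefficients of the residual.

\begin{lem}\label{asym}
For each fixed $k\geq0$, as $n\to\infty$,
\[
\hat R_n(k)=\frac1n\sum_{\zeta\in Z}\bar\zeta^{\,k}M_\zeta+O(n^{-2}).
\]
\end{lem}

The second lemma is scalar. For a weight $w$ on $\T$, let $h_k(w)$ be the minimum of $\int_\T|\Phi|^2w$ over monic polynomials $\Phi$ of degree $k$.

\begin{lem}\label{scalar}
Let $\nu$ be a positive measure on $\overline{\D}$ of finite mass $D>0$, and let
\[
w(z)=\exp\Big(2\int\log|z-a|\,d\nu(a)\Big),\qquad z\in\T .
\]
Then, for every $k\geq0$,
\[
h_k(w)\leq\gamma_k:=\frac{\Gamma(k+1)\,\Gamma(k+1+2D)}{\Gamma(k+1+D)^2}.
\]
Equality holds if $\nu$ is a point mass on $\T$.
\end{lem}

If $D$ is an integer, then $\gamma_{N-D}=\rho(N,D)$. Taking for $\nu$ the counting measure of the zeros of a polynomial, we get the form in which the lemma will be used:
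\begin{equation}\label{multiple}
\parbox{0.82\textwidth}{\emph{If $g$ has degree $D\le N$ and all its zeros lie in $\overline{\D}$, then $g$ has a monic multiple $c$ of degree $N$ with $\|c\|^2\leq\rho(N,D)$. For $g=(z-1)^D$, the least value of $\|c\|^2$ is $\rho(N,D)$.}}
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{pivot} and Lemma \ref{asym},
\[
X_n=F_0^*(I-R_n(0))^{-1}F_0=F_0^*\Big(I+\frac Mn+O(n^{-2})\Big)F_0 ,
\]
which is \eqref{mainX}. By \eqref{coef} and the same lemma,
\[
F_0G_n(z)=F(z)-\frac1n\sum_{\zeta\in Z}M_\zeta\sum_{j+k\leq d}z^j\zeta^kF_{j+k}+O(n^{-2}).
\]
The inner sum equals $(zF(z)-\zeta F(\zeta))/(z-\zeta)$. Since $M_\zeta F(\zeta)=0$, we obtain \eqref{mainG}.

Each $M_\zeta$ is positive semidefinite and nonzero. So if $Z\neq\emptyset$, then $M\neq0$, and the rational function $\sum_\zeta zM_\zeta/(\zeta-z)$ is not identically zero. As $F$ is invertible in $\D$, both terms of order $1/n$ are nonzero. Finally, \eqref{mainX} and \eqref{mainG} give, uniformly on $\T\setminus Z$,
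\[
G_n^*X_nG_n=F^*F+\frac1n\sum_{\zeta\in Z}\Big(1+2\operatorname{Re}\frac{z}{\zeta-z}\Big)F^*M_\zeta F+O(n^{-2}).
\]
The factors in parentheses vanish on $\T\setminus Z$, and the estimate extends to $Z$ by continuity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{uniform}]
Put $D=md$. The quadratic form of $T_n$ is $p\mapsto\|Fp\|^2$, so \eqref{chol} gives
\begin{equation}\label{var}
v^*X_nv=\min\{\|Fp\|^2:\ p\in\cP_n,\ p(0)=v\}.
\end{equation}
The constant term of $Fp$ is $F_0v$, and therefore $X_n\geq X$.

Suppose that $N\geq D$. The characteristic polynomial of $C^*$ has degree $D$ and its zeros lie in $\overline{\D}$. Let $c$ be the multiple given by \eqref{multiple}, so that $c(C^*)=0$, and set
\[
e(z)=\sum_{k=0}^N\hat c(N-k)\,z^kF_0v .
\]
The inner product of $e$ with the sequence \eqref{param} is $x^*c(C^*)S^*F_0v=0$. So $e$ is orthogonal to $\cY_n$, that is, $e=Fp$ with $p\in\cP_n$. Since $c$ is monic, $p(0)=v$. By \eqref{var}, $v^*X_nv\leq\|c\|^2|F_0v|^2$, which proves \eqref{sharp}.

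To see that the constant is best possible, we extend Example \ref{example}. Let $J$ be the $m\times m$ matrix with ones just below the diagonal and zeros elsewhere, and for $t>0$ let
\[
F(z)=(1-z)^dI+tzJ .
\]
Then $\det F=(1-z)^D$ and $X=I$. Write $\nabla q(k)=q(k)-q(k+1)$. For a scalar polynomial $q$ of degree less than $D$, the sequence with components
\[
y^{(1)}(k)=q(k),\qquad y^{(i+1)}(k)=-t^{-1}\nabla^dy^{(i)}(k-1)\quad(1\leq i<m)
\]
solves \eqref{rec}, because $\nabla^dy^{(m)}=0$. Taking $q=1,k,\dots,k^{D-1}$ gives a basis of $\cY_n$, and its elements tend to $q(k)e_1$ as $t\to\infty$. By \eqref{gram}, $R_n(0)\to r\,e_1e_1^*$, where $r$ is the value at $0$ of the residual of index $N-D$ for the scalar polynomial $(1-z)^D$. By \eqref{pivot}, \eqref{var} and \eqref{multiple}, after reversing the order of the coefficients, $1-r=1/\rho(N,D)$. Hence $\|X_n\|\to\rho(N,D)$ as $t\to\infty$.

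Next, for $N\geq D$,
\[
\frac1{\rho(N,D)}=\prod_{j=1}^D\Big(1-\frac{2j-1}{N+j}\Big)\geq1-\frac{D^2}{N+1}.
\]
Together with \eqref{sharp} and \eqref{pivot}, this gives \eqref{simple} and
\begin{equation}\label{R0}
0\le R_n(0)\leq\frac{D^2}{n+d+1}\,I .
\end{equation}
Both estimates are trivial if $N<D$, since then $D^2\geq N+1$.

It remains to prove \eqref{factor}. In the basis \eqref{param}, the Gram matrix is $E_n=\sum_{l=0}^{N}(SC^l)^*SC^l$, which increases with $n$. So for $0\leq k\leq n$, by \eqref{gram},
\[
\|SC^{N-k}E_n^{-1/2}\|^2\leq\|SC^{N-k}E_{n-k}^{-1/2}\|^2=\|R_{n-k}(0)\| .
\]
Using \eqref{gram} again, and then \eqref{R0}, we get
\[
\|\hat R_n(k)\|\leq\|R_{n-k}(0)\|^{1/2}\|R_n(0)\|^{1/2}\leq\frac{D^2}{n-k+d+1}.
\]
For $n\geq d$, every matrix $\hat R_{n-j}(k)$ in \eqref{coef} therefore has norm at most $D^2/(n+1)$. Hence, for $1\leq j\leq d$,
\[
|(F_0\hat G_n(j)-F_j)v|\leq\frac{D^2}{n+1}\sum_{l=1}^d|F_lv|\leq\frac{D^2\sqrt d}{n+1}\,\|Fv\| .
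\]
For $j=0$ the left side vanishes. Squaring and summing over $j$ gives \eqref{factor}.
\end{proof}

\section{Proofs of the technical lemmas}\label{Sec4}

We begin by choosing a basis in which the Gram matrix $E$ has an invertible limit.

\begin{proof}[Proof of Lemma \ref{asym}]
Decompose $\C^{md}=V_0\oplus\bigoplus_{\zeta\in Z}V_\zeta$. Here $V_\zeta$ is the generalized eigenspace of $C$ at $\zeta$, and $V_0$ is the sum of the generalized eigenspaces at points of $\D$. The matrix $C$ is invertible on $V_\zeta$. So for $x\in V_\zeta$, \eqref{param} defines a solution of \eqref{rec} on all of $\Z$, of the form $\bar\zeta^{\,k}q(k)$ with $q\in\cQ_\zeta$. Conversely, for $q\in\cQ_\zeta$ the vectors $\xi_k$ of the sequence $\bar\zeta^{\,k}q(k)$ are annihilated by a power of $C-\zeta I$, and $\xi_{n+1}=0$ only if $q=0$. We may therefore build a basis of $\cY_n$ from bases of the spaces $\cQ_\zeta$ and $V_0$.

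\emph{The first family.} For $\zeta\in Z$, choose an orthonormal basis $(u_{\zeta,i})_i$ of $\cL_{\zeta,0}$ and integers $\kappa_{\zeta,i}\geq1$ such that each $\cL_{\zeta,j}$ is spanned by the $u_{\zeta,i}$ with $\kappa_{\zeta,i}>j$. This is possible because the spaces are nested, and it gives
\begin{equation}\label{Mzeta}
M_\zeta=\sum_i\kappa_{\zeta,i}^2\,u_{\zeta,i}u_{\zeta,i}^* .
\end{equation}
For $0\leq j<\kappa_{\zeta,i}$, choose $q_{\zeta,i,j}\in\cQ_\zeta$ of degree $j$ with leading coefficient $u_{\zeta,i}$. By induction on the degree, these polynomials form a basis of $\cQ_\zeta$. The first family consists of the sequences
\begin{equation}\label{first}
N^{-j-1/2}\,\bar\zeta^{\,k}q_{\zeta,i,j}(k)=N^{-1/2}\,\bar\zeta^{\,k}\Big((k/N)^ju_{\zeta,i}+O(1/N)\Big),
\end{equation}
where the error term is uniform for $0\leq k\leq N$.

For a fixed integer $l\geq0$ and a fixed $\omega\in\T$, the mean $N^{-1}\sum_{k=0}^N\omega^k(k/N)^l$ equals $1/(l+1)+O(1/N)$ if $\omega=1$. If $\omega\ne1$, it is $O(1/N)$, by summation by parts. So the Gram matrix of the first family is
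\[
E_{11}=H+O(1/N),\qquad H=\bigoplus_{\zeta,i}H_{\kappa_{\zeta,i}},\qquad
H_\kappa=\Big(\frac1{j+j'+1}\Big)_{j,j'=0}^{\kappa-1}.
\]

\emph{The second family.} This consists of the sequences \eqref{param}, with $x$ in a fixed basis of $V_0$. Their terms are $O(r^{N-k})$ for some $r<1$, so their Gram matrix $E_{22}$ is bounded. The last $d$ terms of \eqref{param} are the blocks of $x$, so $E_{22}^{-1}$ is bounded as well. By \eqref{first}, the matrix $E_{12}$ of inner products between the two families is $O(N^{-1/2})$.

It follows that $E^{-1}$ is bounded for large $N$, and that its upper left block is
\[
(E_{11}-E_{12}E_{22}^{-1}E_{12}^*)^{-1}=H^{-1}+O(1/N).
\]
Now fix $k$. The columns of $Y_k$ from the second family are $O(r^N)$. Those from the first family are $N^{-1/2}\bar\zeta^{\,k}u_{\zeta,i}+O(N^{-3/2})$ if $j=0$, and $O(N^{-3/2})$ if $j\geq1$. Thus \eqref{gram} gives
\[
\hat R_n(k)=\frac1N\sum_{\zeta,i}\bar\zeta^{\,k}\big(H_{\kappa_{\zeta,i}}^{-1}\big)_{0,0}\,u_{\zeta,i}u_{\zeta,i}^*+O(N^{-2}).
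\]
The Hilbert matrix $H_\kappa$ is the Gram matrix of $1,t,\dots,t^{\kappa-1}$ in $L^2[0,1]$. So $(H_\kappa^{-1})_{0,0}$ is the sum of the squares of the first $\kappa$ orthonormal Legendre polynomials at $t=0$, which is $\sum_{j<\kappa}(2j+1)=\kappa^2$. The lemma follows from \eqref{Mzeta}, since $1/N=1/n+O(n^{-2})$.
\end{proof}

For the second lemma we examine a configuration of zeros that maximizes $h_k$. The integration by parts below is the standard one for semiclassical weights on the circle (see \cite{IW}). We also use Szeg\H{o}'s theorem: $h_k(w)$ decreases to $\exp\int_\T\log w$ as $k\to\infty$ (see \cite{Sim}).

\begin{proof}[Proof of Lemma \ref{scalar}]
We first treat finitely supported measures on $\T$. Fix $\mu_1,\dots,\mu_s>0$ with sum $D$. For points $a_j=e^{i\theta_j}$, not necessarily distinct, and $z=e^{i\theta}$, put
\[
w_a(z)=\prod_{j=1}^s|z-a_j|^{2\mu_j},\qquad
\sigma_j(z)=\frac{a_j}{a_j-z}=\frac12+\frac i2\cot\frac{\theta-\theta_j}2 .
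\]
Each factor of $w_a$ is absolutely continuous in $\theta$, and each $\sigma_jw_a$ is integrable. We have
\begin{equation}\label{deriv}
\frac{\partial w_a}{\partial\theta_j}=-\mu_j\cot\frac{\theta-\theta_j}2\;w_a,\qquad
\frac1i\frac{\partial w_a}{\partial\theta}=\sum_{j=1}^s\mu_j(1-2\sigma_j)\,w_a ,
\end{equation}
where the first derivative exists in $L^1(\T)$. The number $h_k(w)$ and the minimizing polynomial are smooth functions of finitely many moments of $w$. In particular, $h_k(w_a)$ is continuous in $a$. Let $\eta_k$ be its maximum over $\T^s$.

Fix $k$ and a point $a$ where the maximum is attained. Write $w=w_a$, let $\Phi$ be the minimizing polynomial, and let $\Phi^\sharp(z)=z^k\overline{\Phi(1/\bar z)}$. In $L^2(w)$, $\Phi$ is orthogonal to all polynomials of degree less than $k$. Hence $z\Phi$ and $\Phi^\sharp$ are orthogonal to $z,\dots,z^k$, and both have squared norm $\eta_k$. Put
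\[
\beta=\int_\T z\Phi\,\overline{\Phi^\sharp}\,w .
\]
The monic polynomial $z\Phi-(\beta/\eta_k)\Phi^\sharp$ is orthogonal to $\Phi^\sharp,z,\dots,z^k$, which span the polynomials of degree at most $k$. Therefore
\begin{equation}\label{szego}
h_{k+1}(w)=\eta_k-|\beta|^2/\eta_k .
\end{equation}
We will bound $|\beta|$.

The derivative of $\Phi$ with respect to $\theta_j$ has degree less than $k$, so the derivative of $h_k(w_a)$ is $\int_\T|\Phi|^2\,\partial w_a/\partial\theta_j$. It vanishes at the maximum. By \eqref{deriv} and the formula for $\sigma_j$, this means that
\[
\int_\T|\Phi|^2\,\overline{\sigma_j}\,w=\frac{\eta_k}2 .
\]
If $q$ is a polynomial of degree at most $k$, then $(q-q(a_j))\sigma_j$ is a polynomial of degree less than $k$, and so
\[
\int_\T\Phi\,\overline{q\sigma_j}\,w=\overline{q(a_j)}\int_\T\Phi\,\overline{\sigma_j}\,w .
\]
Apply this to $q=\Phi$ and to $q=\Phi^\sharp$. Since $|\Phi^\sharp(a_j)|=|\Phi(a_j)|$, we find that
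\begin{equation}\label{half}
\Big|\int_\T\Phi\,\overline{\Phi^\sharp\sigma_j}\,w\Big|=\frac{\eta_k}2,\qquad j=1,\dots,s.
\end{equation}

Now apply $\frac1i\,\partial/\partial\theta$ to the product $z\Phi\cdot\overline{\Phi^\sharp}\cdot w$ and integrate over $\T$. The result is zero. The derivative of the first factor is $(k+1)z\Phi$ plus a combination of $z,\dots,z^k$, so it contributes $(k+1)\beta$. The derivative of the second factor is the conjugate of a combination of $z,\dots,z^k$, so it contributes nothing. For the third factor we use \eqref{deriv} and the identity $z\sigma_j=-a_j\overline{\sigma_j}$ on $\T$. We obtain
\[
(k+1+D)\beta=-2\sum_{j=1}^s\mu_ja_j\int_\T\Phi\,\overline{\Phi^\sharp\sigma_j}\,w .
\]
By \eqref{half}, $|\beta|\leq D\eta_k/(k+1+D)$. Then \eqref{szego} gives
\begin{equation}\label{step}
\frac{\eta_{k+1}}{\eta_k}\geq\frac{h_{k+1}(w)}{\eta_k}\geq1-\frac{D^2}{(k+1+D)^2}=\frac{\gamma_{k+1}}{\gamma_k}.
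\end{equation}

So $\eta_k/\gamma_k$ is nondecreasing in $k$. Since $\int_\T\log w_a=0$, Szeg\H{o}'s theorem shows that $h_k(w_a)$ decreases to $1$ for each $a$. By Dini's theorem the convergence is uniform on $\T^s$, and so $\eta_k\to1$. Also $\gamma_k\to1$. Hence $\eta_k\leq\gamma_k$ for all $k$. If $s=1$, every $a$ is a maximum for every $k$, by rotation, and equality holds throughout \eqref{step}. In that case $\eta_k=\gamma_k$.

Now let $\nu$ be arbitrary. For $a\in\D$ and $z\in\T$, $\log|z-a|$ is the Poisson integral at $a$ of $\zeta\mapsto\log|z-\zeta|$. Sweeping $\nu$ onto $\T$ therefore changes neither $w$ nor $D$, and we may assume that $\nu$ is carried by $\T$. Let $a_1,a_2,\dots$ be independent random points with law $\nu/D$. For almost every $z$, the function $\log|z-\cdot|$ is $\nu$-integrable. By the strong law of large numbers and Fubini's theorem, almost surely
\[
\prod_{j=1}^s|z-a_j|^{2D/s}\to w(z)\qquad\text{for almost every }z\in\T .
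\]
These weights are bounded by $4^D$, so their moments converge to those of $w$. Each of them satisfies $h_k\leq\gamma_k$, and hence so does $w$.
\end{proof}

\section{Cyclic reduction and the Kalman filter}\label{Sec5}

Cyclic reduction for \eqref{NME} starts from $A_0=A$ and $Q_0=\widetilde X_0=Q$, and it computes
\begin{gather*}
A_{k+1}=-A_kQ_k^{-1}A_k,\qquad \widetilde X_{k+1}=\widetilde X_k-A_k^*Q_k^{-1}A_k,\\
Q_{k+1}=Q_k-A_kQ_k^{-1}A_k^*-A_k^*Q_k^{-1}A_k .
\end{gather*}

\begin{proof}[Proof of Corollary \ref{CR}]
We recall why $\widetilde X_k=X_{2^k-1}$. Consider a positive definite block tridiagonal matrix with an even number of block rows, numbered from $0$. Suppose that its diagonal is $\widetilde X_l,Q_l,\dots,Q_l$ and that its subdiagonal blocks equal $A_l$. Eliminating the odd-numbered blocks gives a positive definite matrix of the same form and half the size, with $l+1$ in place of $l$. Starting from $T_{2^k-1}$, after $k$ eliminations only block $0$ is left. It equals $\widetilde X_k$, and by \eqref{chol} it also equals $X_{2^k-1}$.

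Now apply \eqref{simple} and \eqref{mainX} with $d=1$ and $n=2^k-1$. In the critical case $M\neq0$, which gives the limit of the ratios.
\end{proof}

Lemma \ref{scalar} also applies to Riccati recursions with an arbitrary initial value. Consider the system
\[
x_{t+1}=\mathsf Ax_t+u_t,\qquad y_t=\mathsf Cx_t+v_t,\qquad t\geq0,
\]
with $x_t\in\C^D$. The vectors $x_0,u_0,v_0,u_1,v_1,\dots$ are centered and mutually uncorrelated, and $u_t$ and $v_t$ have covariances $\mathsf Q\geq0$ and $\mathsf R>0$. Let $\Sigma_t$ be the error covariance of the best linear prediction of $y_t$ from $y_0,\dots,y_{t-1}$. This is the innovation covariance of the Kalman filter.

Assume that the pair $(\mathsf C,\mathsf A)$ is detectable. By \cite{DGG}, there is a matrix $P\geq0$ such that, with $\Sigma=\mathsf CP\mathsf C^*+\mathsf R$ and $K=\mathsf AP\mathsf C^*\Sigma^{-1}$,
\[
P=\mathsf AP\mathsf A^*+\mathsf Q-K\Sigma K^*
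\]
and the eigenvalues of $\mathsf B=\mathsf A-K\mathsf C$ lie in $\overline{\D}$.

\begin{theorem}\label{kalman}
For every covariance of $x_0$ and every $t\geq D$,
\[
\Sigma_t\leq\rho(t,D)\,\Sigma .
\]
The constant is best possible for each $t$ and $D$.
\end{theorem}

\begin{proof}
Put $\hat x_0=0$, $e_t=y_t-\mathsf C\hat x_t$ and $\hat x_{t+1}=\mathsf A\hat x_t+Ke_t$. Then $e_t$ equals $\mathsf C\mathsf B^tx_0$ plus a linear function of the noises. Let $c$ be the monic multiple of degree $t$ of the characteristic polynomial of $\mathsf B$ given by \eqref{multiple}, and let $e=\sum_{k=0}^t\hat c(k)e_k$.

Since $c(\mathsf B)=0$, the vector $e$ does not involve $x_0$. We may therefore compute its covariance as if $x_0$ had covariance $P$. In that case the recursion above is the Kalman filter itself, so the $e_k$ are uncorrelated, with covariance $\Sigma$ (see \cite{KSH}). Thus $e$ has covariance $\|c\|^2\Sigma$. As $e$ is $y_t$ minus a linear function of $y_0,\dots,y_{t-1}$, we get $\Sigma_t\leq\|c\|^2\Sigma\le\rho(t,D)\Sigma$.

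For sharpness, let $\mathsf A$ be the upper triangular Jordan block with eigenvalue $1$. Take $\mathsf C=(1,0,\dots,0)$, $\mathsf Q=0$ and $\mathsf R=1$, so that $P=0$ and $\Sigma=1$. If $x_0$ has covariance $\tau I$, then $\Sigma_t$ is the minimum of $\|c\|^2+\tau|\mathsf Cc(\mathsf A)|^2$ over monic $c$ of degree $t$. Here $\mathsf Cc(\mathsf A)=0$ exactly when $(z-1)^D$ divides $c$. By \eqref{multiple}, $\Sigma_t\to\rho(t,D)$ as $\tau\to\infty$.
\end{proof}

\section{Concluding remarks}\label{Sec6}

We end with one further consequence and some limits of our results.
\begin{itemize}
\item[(A)] The $n\times n$ Toeplitz determinant of a weight $w$ is $h_0(w)\cdots h_{n-1}(w)$. By Heine's formula, for $w=w_a$ it is the mean of $\prod_j|\det(a_jI-V)|^{2\mu_j}$ over the $n\times n$ unitary matrices $V$. Lemma \ref{scalar} thus shows that this shifted moment, divided by its value at $a_1=\dots=a_s$, is nonincreasing in $n$, for all real exponents $\mu_j>0$.
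\item[(B)] The proof of \eqref{sharp} works with the minimal polynomial of $C^*$ in place of the characteristic polynomial. For a given $W$, one may therefore replace $md$ by the degree of that polynomial. We do not know the best constant in \eqref{factor}.
\item[(C)] All our estimates assume exact arithmetic. They bound the number of steps, but not the working precision, which may depend on the conditioning of $W$.
\item[(D)] For Newton's method applied to \eqref{NME}, the convergence ratio observed in \cite{KCK} is $2^{-1/\kappa}$, where $\kappa$ is the largest partial multiplicity of $F$ on $\T$. Newton's iterates are not pivots of $T_n$, and our arguments do not decide whether that ratio always holds.
\end{itemize}

\end{document}
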